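\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\evensidemargin\oddsidemargin
\numberwithin{equation}{section}

\newtheorem{THE}{Theorem}
\newtheorem*{COR}{Corollary}
\newtheorem{PROP}{Proposition}
\newtheorem{LEM}{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bPi}{\overline{\Pi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}

\title[Infinite divisibility of hitting times]
{Infinite divisibility of passage and hitting times for L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a real L\'evy process which creeps upwards has infinitely divisible first passage times if and only if it has no positive jumps. This comes from a gap theorem, valid for all L\'evy processes, and there are companion results for high levels and for hitting times of points. For strictly $\al$-stable processes with positivity parameter $\rho$, passage and hitting times are infinitely divisible when $\rho\le 1/2$ and $\al\rho\le 1/2$, and they are not when $\al\rho<1$ is close to $1$. In the symmetric case, the hitting time of a point is infinitely divisible for $\al$ near $1$ but not for $1.9\le\al<2$. This disproves two conjectures of Letemplier and Simon.
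\end{abstract}

\maketitle

\section{Introduction and statement of the results}

A random time $\sigma\in[0,\infty]$, finite with positive probability, is called infinitely divisible (ID) if $q\mapsto-\log\EE[e^{-q\sigma}]$ is a Bernstein function, that is a non-negative function on $(0,\infty)$ with a completely monotone derivative. Equivalently, the law of $\sigma$ given $\{\sigma<\infty\}$ has convolution roots of every order. General references are \cite{Bo,S,SSV}. Hitting times form a classical source of such laws. For one-dimensional diffusions they are always ID, and their structure is described in detail by Kent \cite{Ke} and Yamazato \cite{Y}. They are also unimodal \cite{R}. Miller \cite{Mi} showed that the passage times of a continuous time Markov chain are ID if it has at most four states, and need not be if it has more.

Let $X$ be a real L\'evy process started at zero, with $\EE[e^{\ii\xi X_t}]=e^{-t\Psi(\xi)}$ and L\'evy measure $\Pi$. For $x>0$ we consider
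$$T_x=\inf\{t>0,\ X_t>x\}\qquad\text{and}\qquad\tau_x=\inf\{t>0,\ X_t=x\}.$$
If $X$ has no positive jumps and $-X$ is not a subordinator, then $x\mapsto T_x$ is a possibly killed subordinator (Theorem VII.1 in \cite{B}), so that $T_x=\tau_x$ is ID. One might expect this property to survive when the positive jumps play a minor role. Our first result says that the opposite holds. The role of the jumps at level $y>0$ is measured by
$$\varpi(y)=1-\PP[T_y<\infty,\ X_{T_y}\le 2y].$$

\begin{THE}\label{T1}
There is an absolute constant $\eps>0$ such that the following holds for every real L\'evy process.

{\rm (a)} If $T_x$ is {\rm ID} and $\varpi\le\eps$ on $(0,x]$, then $X$ has no positive jumps.

{\rm (b)} If $T_x$ is {\rm ID} for an unbounded set of levels $x$ and $\varpi(y)\le\eps$ for all large $y$, then $\EE[e^{\la X_1}]<\infty$ for some $\la>0$.
\end{THE}

Recall that $X$ creeps upwards if $\PP[X_{T_y}=y]>0$ for some $y>0$, as is the case when it has a Gaussian component. This probability then tends to $1$ as $y\to0$, by Theorems VI.19 and III.5 in \cite{B}. On the other hand, if $X_1$ has a finite positive mean, or is centered with finite positive variance, then the overshoots $X_{T_y}-y$ are tight as $y\to\infty$, see \cite{DM}. We therefore obtain the

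\begin{COR}
{\rm (a)} Suppose that $X$ creeps upwards. Then all its passage times $T_x$ are {\rm ID} if and only if it has no positive jumps. If it has some, $T_x$ fails to be {\rm ID} for every small enough $x$.

{\rm (b)} Suppose that $X_1$ has a finite positive mean, or is centered with finite variance. If $\EE[e^{\la X_1}]=\infty$ for all $\la>0$, then $T_x$ fails to be {\rm ID} for every large enough $x$.
\end{COR}

The same obstruction applies to the hitting times of points, under a regularity assumption which is met by the usual jump-diffusions.

\begin{THE}\label{T2}
Suppose that $X$ has a Gaussian component and that, on some interval $(0,\eta)$, the measure $\Pi$ has a density lying between two positive multiples of a positive non-increasing function. Then $\tau_x$ fails to be {\rm ID} for every small enough $x>0$.
\end{THE}

We turn to strictly stable processes, for which
$$\Psi(\xi)=(-\ii\xi)^{\al\rho}(\ii\xi)^{\al(1-\rho)},\qquad\rho=\PP[X_1>0]>0,$$
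with $1-1/\al\le\rho\le1/\al$ when $\al>1$. By scaling it is enough to study $T=T_1$ and, when $\al>1$, $\tau=\tau_1$. There are positive jumps exactly when $\al\rho<1$. The law of $\tau$ was computed by Yano, Yano and Yor \cite{Y3} for $\rho=1/2$ and by Kuznetsov et al.\ \cite{KKPW} for general $\rho$. Letemplier and Simon \cite{LS1} proved that it is unimodal, and asked for further properties in the spirit of \cite{Y}. In \cite{LS2} they conjectured that
$$\tau\ \text{is always ID},\qquad\text{and that}\qquad T\ \text{is ID}\iff\al\ge1.$$
(For the first conjecture we follow the account in \cite{W}. The second is quoted from the arXiv version of \cite{LS2}, where it is written for $-X$.) In support of the first one, Wang \cite{W} proved the infinite divisibility of the $\al$-Cauchy law for $1<\al\le 2$, which would follow from that of $\tau$ in the symmetric case. Wang and Yin \cite{WY} then showed that $\tau$ is not self-decomposable for $\rho=1/2$ and $\al<2$.

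\begin{THE}\label{T3}
There is an absolute constant $\delta>0$ such that the following holds for strictly stable processes.

{\rm (a)} If $\rho\le1/2$ and $\al\rho\le1/2$, then $T$ is {\rm ID}, and so is $\tau$ when $\al>1$.

{\rm (b)} If $1-\delta<\al\rho<1$, then $T$ is not {\rm ID}, and neither is $\tau$ when $\al>1$.

{\rm (c)} If $\rho=1/2$, then $\tau$ is {\rm ID} for $1<\al<1+\delta$, and is not {\rm ID} for $1.9\le\al<2$.
\end{THE}

Thus the first conjecture is true for $\al\rho\le1/2$ and false in general. Both implications of the second one are false, already for symmetric processes: $T$ is then ID for all $\al\le1$, and is not for $\al<2$ close to $2$.

The negative results have a common explanation. A distant level can be reached by small steps, at a cost which depends on the discount rate $q$, or by a rare jump, at a cost which hardly does. The minimum of the two costs has a corner, whereas a limit of Bernstein functions is analytic. This is the mechanism of Yang and Lee \cite{YL}, where a phase transition forces complex zeros. For the positive results, the usual Pick function method of Thorin and Bondesson \cite{Bo} is not directly available, since the Laplace transforms may vanish in the cut plane. We count their zeros by means of a first order differential equation, and show that on average they are compensated by the winding along the cut.

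Theorems \ref{T1} and \ref{T2} are proved in Sections 2.1 and 2.2, and Theorem \ref{T3} in Sections 2.3 to 2.6. The cases that remain open are listed in the final remarks.

\section{Proof of the Theorems}

Throughout, $c$ and $K$ are positive constants whose values may change, and $\bPi(y)=\Pi((y,\infty))$. We use freely that Bernstein functions are analytic, and that a sequence of them which is bounded at one point has a subsequence converging on $(0,\infty)$ to a Bernstein function, see Chapter 3 in \cite{SSV}. Convergence in law of L\'evy processes is meant in the Skorokhod space, and is equivalent to that of their values at time $1$.

\subsection{The case of small overshoots}

Set
$$\Phi_y(q)=-\log\EE[e^{-qT_y}]=-\log\PP\Big[\sup_{t\le\mathbf e_q}X_t>y\Big],$$
where $\mathbf e_q$ is an independent exponential time of rate $q$. This quantity is non-decreasing in $y$, and subadditive in $y$ by the strong Markov property. Hence
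\begin{equation}\label{sub}
\Phi_x(q)\le\lceil x/y\rceil\,\Phi_y(q),\qquad x,y>0.
\end{equation}
The Wiener--Hopf factorization (Chapter VI in \cite{B}, or its random walk version in the compound Poisson case) reads
$$\Psi(\xi)=\kappa(-\ii\xi)\,\hat\kappa(\ii\xi),$$
where $\kappa$ and $\hat\kappa$ are the suitably normalized Laplace exponents of the ascending and descending ladder height processes. These are possibly killed subordinators, and the first one has the same overshoots as $X$. For $z>0$, set
$$Q(z)=\kappa(1/z)\,\hat\kappa(1/z).$$
We call $t\mapsto z^{-1}X_{t/Q(z)}$ the process at scale $z$. Its two factors are $\kappa(\la/z)/\kappa(1/z)$ and $\hat\kappa(\la/z)/\hat\kappa(1/z)$, and both equal $1$ at $\la=1$. Theorem \ref{T1} will follow from the

\begin{PROP}\label{P1}
There is an absolute constant $\eps>0$ with the following property. If $0<z\le x$, if $\varpi\le\eps$ on $[\eps z,x]$ and if $T_x$ is {\rm ID}, then
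$$\Phi_x(Q(z))\ge\frac{x}{2z}\cdot$$
\end{PROP}

Its proof uses two lemmas on a sequence $X^n$ of L\'evy processes, whose attached quantities carry the index $n$.

\begin{LEM}\label{L1}
Suppose that $\kappa_n(1)=\hat\kappa_n(1)=1$ and that $\varpi_n(y)\to0$ for every $y\in(0,1]$. Then a subsequence of $X^n$ converges in law to a L\'evy process $Y$ without positive jumps, whose Laplace exponent $\psi(\la)=\log\EE[e^{\la Y_1}]$ is an increasing bijection of $[0,\infty)$ with $\psi(1)=1$.
\end{LEM}

\begin{proof}
Let $\mu_n$ be the L\'evy measure of $\kappa_n$, the killing rate being put at $+\infty$, and let $U_n$ be the renewal measure. The Markov property gives $U_n((jy,(j+1)y])\le U_n([0,y])$, whence $1/\kappa_n(1/y)\le2U_n([0,y])$. For $y\le1$ we have $\kappa_n(1/y)\le1/y$ by concavity, and the compensation formula yields
$$\varpi_n(y)\ge U_n([0,y])\,\mu_n((2y,\infty])\ge\frac y2\,\mu_n((2y,\infty]).$$
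Since also $\int(1-e^{-u})\mu_n(du)\le1$, it follows that $\int(u^2\wedge1)\mu_n(du)\to0$. Consequently
$$\kappa_n(\la)-\la=\int\big(1-e^{-\la u}-\la(1-e^{-u})\big)\mu_n(du)\longrightarrow0$$
locally uniformly on $\{\Re\la\ge0\}$. On the same half-plane, $\hat\kappa_n(1)=1$ implies $|\hat\kappa_n(\la)|\le4(1+|\la|)$. The exponents $\Psi_n$ are thus equicontinuous at zero, and a subsequence of $X^n$ converges to a L\'evy process $Y$.

Along this subsequence, the mean exit time of $X^n$ from $[-y,y]$ is bounded away from zero for each fixed $y$. Its product with $\bPi_n(3y)$ is at most $\varpi_n(y)$, by the compensation formula. So $Y$ has no positive jumps. Finally, the functions
$$\frac{\la\hat\kappa_n(\la)-\psi(\la)}{(1+\la)^2}$$
are analytic in the right half-plane, continuous and uniformly bounded on its closure, and tend to zero on the imaginary axis. By Poisson's formula they tend to zero everywhere. Hence $\psi(\la)/\la=\lim\hat\kappa_n(\la)$ is non-decreasing, at least $\la\wedge1$, and equal to $1$ at $\la=1$.
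\end{proof}

For such a process $Y$, the supremum on $[0,\mathbf e_q]$ is exponential with parameter $\varphi(q)$, where $\varphi=\psi^{-1}$ is a Bernstein function (Section VII.1 in \cite{B}). If $X^n\to Y$ we therefore have
\begin{equation}\label{conv}
\Phi^n_y(q)\longrightarrow y\,\varphi(q)\quad\text{locally uniformly in }y>0.
\end{equation}

\begin{LEM}\label{L2}
Let $X^n\to Y$ with $Y$ as above, let $x_n\to\infty$, and suppose that for some $b>0$
\begin{equation}\label{tail}
\bPi_n(y)\le Ke^{-by},\qquad1\le y\le x_n.
\end{equation}
Let $\sigma_n\ge T^n_{x_n}$ be {\rm ID} random times and set $B_n(q)=-x_n^{-1}\log\EE[e^{-q\sigma_n}]$. If $\limsup B_n\le\varphi$ on $(0,\infty)$, then $B_n\to\varphi$ on $(0,\infty)$.
\end{LEM}

\begin{proof}
Remove from $X^n$ its jumps larger than $x_n$. The resulting processes $\tilde X^n$ still converge to $Y$. For $0<\la<b$, the bound \eqref{tail} makes $e^{\la y}$ uniformly integrable at $+\infty$ against their L\'evy measures, so that $\log\EE[e^{\la\tilde X^n_1}]\to\psi(\la)$. If $\la<\varphi(q)<b$, then $e^{\la\tilde X^n_t-qt}$ is a supermartingale for large $n$. Distinguishing whether or not a jump was removed before $\mathbf e_q$, we get
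$$\EE[e^{-q\sigma_n}]\le e^{-\la x_n}+q^{-1}\bPi_n(x_n)\le(1+K/q)\,e^{-\la x_n}.$$
Every limit point of $B_n$ is hence a Bernstein function which agrees with $\varphi$ near zero. By analyticity it equals $\varphi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Suppose that for each $n$ the statement fails with $\eps=1/n$, for some $X^n$ and $z_n\le x_n$. The function
$$r_n(z)=\frac z{x_n}\,\Phi^n_{x_n}(Q_n(z))$$
is continuous, and $r_n(z_n)<1/2$. Lemma \ref{L1} applies to the processes $X^n$ taken at arbitrary scales in $[z_n,x_n]$. With the scale $x_n$, it shows together with \eqref{conv} that $r_n(x_n)\to\varphi(1)=1$. For large $n$ there is thus a scale in $[z_n,x_n]$ at which $r_n=1/2$. Passing to this scale and to a subsequence, and renaming the processes and the levels, we may assume that
$$X^n\to Y,\qquad x_n\ge1,\qquad\Phi^n_{x_n}(1)=x_n/2,$$
with $T^n_{x_n}$ still ID. By \eqref{conv}, necessarily $x_n\to\infty$.

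By \eqref{sub} we have $\Phi^n_y(1)\ge y/4$ for all $y\le x_n$. A jump larger than $y+1$ made from $[-1,1]$ crosses the level $y\ge1$. So the compensation formula, applied up to the exit time from $[-1,1]$, gives
$$c\,\bPi_n(y+1)\le e^{-\Phi^n_y(1)}\le e^{-y/4},\qquad1\le y\le x_n,$$
with $c$ independent of $n$. Since $\bPi_n(1)\to0$, this proves \eqref{tail}. Moreover \eqref{sub} and \eqref{conv} show that $\limsup\Phi^n_{x_n}/x_n\le\varphi$. Lemma \ref{L2} now yields $\Phi^n_{x_n}(1)/x_n\to1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(a) Proposition \ref{P1} applies to every $z\le x$. As $Q(z)=O(z^{-2})$ when $z\to0$, we obtain $\Phi_x(q)\ge c\sqrt q$ for large $q$. Suppose that $\bPi(b)>0$ for some $b>0$, and fix an integer $m>(x+1)/b$. One has $T_x\le t$ as soon as $m$ jumps larger than $b$ occur before time $t$, while the process deprived of such jumps stays above $-1$. Hence $\PP[T_x\le t]\ge ct^m$ for small $t$, and $\Phi_x(q)=O(\log q)$ at infinity. This is a contradiction.

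(b) Fix $z$ such that $\varpi\le\eps$ on $[\eps z,\infty)$, and set $q=Q(z)$. Then $\Phi_x(q)\ge x/(2z)$ for an unbounded set of $x$, and therefore for all $x$ by \eqref{sub}. The supremum of $X$ on $[0,\mathbf e_q]$ has an exponential tail, which gives the claim.
\end{proof}

\subsection{The case with a Gaussian component}

We prove Theorem \ref{T2}. Let $p$ be the non-increasing function of the statement. After a linear time change we have $\Re\Psi(\xi)\ge\xi^2$ and $\Psi(\xi)\sim\xi^2$ at infinity. As $z\to0$, the processes $X^z_t=z^{-1}X_{z^2t}$ converge to a Brownian motion $Y$ with $\varphi(q)=\sqrt q$. Let $e^{-\Lambda^z_y(q)}$ be the Laplace transform of the hitting time of $y$ by $X^z$. By Theorem 43.3 in \cite{S} it equals $u^q(y)/u^q(0)$, where $u^q$ is the resolvent density of $X^z$. Fourier inversion and dominated convergence give
\begin{equation}\label{conv2}
\Lambda^z_y(q)\longrightarrow|y|\sqrt q\quad\text{as }z\to0,\text{ locally uniformly in }y\in\mathbb R.
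\end{equation}
The process $X^z$ may leave $[-1,1]$ by a jump into $[y-1,y+1]$, and hit $y$ afterwards. By the compensation formula and \eqref{conv2}, for small $z$,
\begin{equation}\label{low}
e^{-\Lambda^z_y(1)}\ge c\,z^3p(z(y+2)),\qquad3\le y<\eta/z-2.
\end{equation}

Consider $(z/x)\Lambda^z_{x/z}(1)$, which is continuous in $z\in(0,x]$. For fixed small $x$ it tends to zero with $z$ by \eqref{low}, and it is close to $1$ at $z=x$ by \eqref{conv2}. If the theorem were false, we could hence find $z_n\to0$ and $x_n\ge1$ with $z_nx_n\to0$ such that, writing $n$ for the index $z_n$, the hitting time of $x_n$ by $X^n$ is ID and
$$\Lambda^n_{x_n}(1)=3x_n/4.$$
Again $x_n\to\infty$ by \eqref{conv2}. Since $\Lambda^n_y$ is subadditive in $y$, we have $\Lambda^n_y(q)\le(y+1)(\sqrt q+o(1))$ uniformly in $y\ge0$. In particular $\limsup\Lambda^n_{x_n}/x_n\le\varphi$. For $0<y\le x_n$, the remainder in the division of $x_n$ by $y$ is at most $x_n/2$, so that
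$$\tfrac34\,x_n\le\frac{x_n}y\,\Lambda^n_y(1)+\big(\tfrac12+o(1)\big)x_n.$$
Thus $\Lambda^n_y(1)\ge y/5$ for large $n$, and \eqref{low} gives $z_n^3p(z_ny)\le Ke^{-y/5}$ for $5\le y\le x_n$.

For $u,d\le\eta/2$ one has $\bPi(u)\le K(d\,p(u)+d^{-2})$. Choosing $d$ proportional to $p(u)^{-1/3}$, we get $\bPi(u)\le Kp(u)^{2/3}$. Therefore $\bPi_n(y)=z_n^2\bPi(z_ny)$ satisfies \eqref{tail} with $b=2/15$. Applying Lemma \ref{L2} to the hitting time of $x_n$, which is a.s.\ at least $T^n_{x_n}$ because $0$ is regular for $(0,\infty)$, we obtain $\Lambda^n_{x_n}(1)/x_n\to1$. This contradiction ends the proof. \qed

\subsection{An integral representation in the stable case}

From now on $X$ is strictly stable with positive jumps, and we set
$$\be=\al\rho\in(0,1),\qquad\theta=\pi(1-\be).$$
In this paragraph $\rho<1$. We write $\phi$ for the Laplace transform of either $T$ or $\tau$. In both cases,
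\begin{equation}\label{rep}
\phi(q)=\int_0^\infty e^{-(qs)^{1/\al}}\,\frac{R(s)}{1-se^{\ii\theta}}\,ds
\end{equation}
for a function $R$ which we now describe.

By Section 2.3 and the final remark (a) in \cite{LS1}, which rest on \cite{KKPW}, $\tau$ is the independent product of a positive stable variable with Laplace transform $e^{-q^{1/\al}}$ and of a variable whose density is proportional to $s^{1/\al}/(1+2s\cos\pi\be+s^2)$. This is \eqref{rep} with
\begin{equation}\label{Rtau}
R(s)=\frac{c_0\,s^{1/\al}}{1+se^{\ii\pi\be}},\qquad c_0>0.
\end{equation}

For $T$, introduce the function
$$V_\rho(s)=\exp\Big(-\int_0^\infty\log(1+su^\al)\,m_\rho(du)\Big),\qquad|\arg s|<\pi,$$
where $m_\rho$ has density $\sin(\pi\rho)/(\pi(1+2u\cos\pi\rho+u^2))$. This measure has mass $\rho$, is invariant under $u\mapsto1/u$, and satisfies $\pi m_\rho((0,y))=\arg(1+ye^{\ii\pi\rho})$. It follows that
\begin{equation}\label{V}
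V_\rho(s)=s^{-\rho}V_\rho(1/s),\qquad\text{and}\qquad-\rho<\frac{\arg V_\rho(s)}{\arg s}<0\quad\text{if }\arg s\ne0.
\end{equation}
Let $S$ be the supremum of $X$ on $[0,\mathbf e_1]$. Darling's formula, in the general form recalled in the introduction of \cite{GJ}, states that $\EE[e^{-\la S}]=V_\rho(\la^\al)$. The same formula for $-X$ and the Wiener--Hopf factorization of $1/(1+\Psi)$ show that the two expressions
\begin{equation}\label{RT}
R(s)=c_0\,V_\rho(se^{\ii\pi\al})=\frac{c_0}{V_{1-\rho}(s)(1+se^{\ii\pi\be})},\qquad c_0=\frac{\sin\pi\be}{\pi\al},
\end{equation}
agree on $\arg s=-\pi\al/2$. Together they define an analytic function for $-\pi(1+\al)<\arg s<\theta$, which tends to $c_0$ at zero and is $O(|s|^{-\rho})$ at infinity in closed subsectors. In particular $\EE[e^{-\la S}]$ extends to the cut plane, with value $R(y^\al)/c_0$ at $\la=ye^{\ii\pi}$. By Stieltjes inversion,
$$\PP[S>x]=-\int_0^\infty e^{-xy}\,\frac{\Im R(y^\al)}{\pi c_0\,y}\,dy=\int_0^\infty e^{-xy}\,\frac{\al y^{\al-1}R(y^\al)}{1-y^\al e^{\ii\theta}}\,dy.$$
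Since $\phi(q)=\PP[S>q^{1/\al}]$, we obtain \eqref{rep} with \eqref{RT}.

Let now $q$ be complex with $\chi=\arg q\in[0,\pi]$, and set
$$z=(qe^{-\ii\theta})^{1/\al},\qquad\zeta=\arg z=(\chi-\theta)/\al\le\pi\rho.$$
We continue $\phi$ analytically by turning the ray of integration in \eqref{rep} to $\arg s=-\chi$. The only singularity met is the pole $s=e^{-\ii\theta}$, so that
\begin{equation}\label{dec}
\phi(q)=I(q)+Ce^{-z}\,\mathbf 1_{\{\chi>\theta\}},\qquad\chi\ne\theta,
\end{equation}
where
$$I(q)=\frac\al q\int_0^\infty e^{-v}v^{\al-1}\,\frac{R(v^\al/q)}{1-(v/z)^\al}\,dv\qquad\text{and}\qquad C=2\pi\ii\,e^{-\ii\theta}R(e^{-\ii\theta}).$$
On the cut, this splitting is familiar from the eigenfunction expansions in \cite{KK,Mu}. Using slightly tilted rays, one sees that $\phi$ is analytic across $\chi=\theta$ and $\chi=\pi$. By dominated convergence,
\begin{equation}\label{asy}
\phi(q)\to1\quad(q\to0),\qquad\phi(q)\sim c\,q^{-\nu}\quad(q\to\infty),
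\end{equation}
with $\nu=1$ for $T$ and $\nu=1+1/\al$ for $\tau$. These limits are uniform on every closed sector of the upper half-plane on which $\zeta<\pi/2$.

\subsection{The case $\rho\le1/2$ and $\al\rho\le1/2$}

The laws of $T$, which is distributed as $(\sup_{t\le1}X_t)^{-\al}$, and of $\tau$ are weakly continuous in $(\al,\rho)$. To prove Theorem \ref{T3}(a) we may hence assume $\rho<1/2$, $\be<1/2$ and $\al\ne1$. Then $\theta>\pi/2$ and $\al\le1+\be<3/2$. Moreover \eqref{asy} holds uniformly in $\chi\in[0,\pi]$, so that $\phi$ has finitely many zeros in the closed upper half-plane. Introduce the angle
$$\ga=\pi\max(\rho,\be)<\frac\pi2\ \text{ for }T,\qquad\ga=\pi\Big(1-\frac1\al\Big)<\frac\pi3\ \text{ for }\tau.$$
The key point is that a first order operator removes the oscillating term in \eqref{dec}, and leaves a function with values in a half-plane.

\begin{LEM}\label{L3}
The function $M=\phi+d\phi/dz$ satisfies $\Im(e^{-\ii\ga}M)>0$ for $\theta\le\chi\le\pi$.
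\end{LEM}

\begin{proof}
The operator $1+d/dz$ multiplies the integrand of \eqref{rep} by $1-(se^{\ii\theta})^{1/\al}$, which cancels the pole. Hence
$$M=\frac\al q\int_0^\infty e^{-v}v^{\al-1}R(v^\al/q)\,J(v/z)\,dv,\qquad J(y)=\frac{1-y}{1-y^\al}\cdot$$
As $1/J(y)=\al\int_0^1(1-t+ty)^{\al-1}dt$, the argument of $J(v/z)$ lies between $0$ and $(\al-1)\zeta$. It is enough to check that $a=-\chi+\arg R+\arg J$ belongs to $(\ga-2\pi,\ga-\pi)$. Recall that $\chi=\theta+\al\zeta$ with $0\le\zeta\le\pi\rho$.

For $T$, we see from \eqref{V} and \eqref{RT} that $\arg R$ lies between $0$ and $\rho(\chi-\pi\al)$. If $\al<1$ this gives $-\pi\be<\arg R<\pi(\rho-\be)$, whence $-\pi-\pi\rho<a<-\pi+\pi\rho$. If $\al>1$ it gives $-\pi\be<\arg R<0$, whence $-\pi-\pi\be<a<-\theta-\zeta\le-\pi+\pi\be$. Both ranges are as required.

For $\tau$, we see from \eqref{Rtau} that $0<\arg R+\chi/\al<\chi-\pi\be$. Therefore
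$$-\pi-\frac\pi\al<a<-\frac\theta\al-\pi\be-(2-\al)\zeta<-\frac\pi\al,$$
which is the claim.
\end{proof}

We parametrize the upper side of the cut by $h=\Im z>0$, that is
$$q=-\la,\qquad\la=(h/\sin\pi\rho)^\al,\qquad z=h\cot\pi\rho+\ii h,$$
and write $\phi[h]$ and $I[h]$ for the corresponding values of $\phi$ and $I$. Let $\Gamma_h$ be the curve $z=u+\ii h$, $u\ge h\cot\pi\rho$. In the $q$-plane it starts from $-\la$ and goes to infinity with $\chi\to\theta$. We discard the finitely many $h$ for which $\phi$ vanishes on $\Gamma_h$, and define three quantities.
\begin{itemize}
\item $A(h)$ is the argument of $\phi[h]$ obtained by continuity along $\Gamma_h$, from the value $-\nu\theta$ at infinity.
\item $-\vartheta(h)$ is the argument of $\phi[h]$ obtained by continuity along the cut, from the value $0$ at the origin and passing above the possible zeros.
\item $N(h)$ is the number of zeros of $\phi$, with multiplicity, in the part of the open upper half-plane lying between the positive axis and $\Gamma_h$. It is non-decreasing in $h$.
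\end{itemize}
By \eqref{asy} and the argument principle,
\begin{equation}\label{count}
2\pi N(h)=\vartheta(h)+A(h).
\end{equation}
Along $\Gamma_h$ the derivative of $e^u\phi$ is $e^uM$, so that $\Im(e^{-\ii\ga}e^u\phi)$ increases by Lemma \ref{L3}. If the argument defining $A(h)$ took the value $\ga$ at some point of $\Gamma_h$, it would stay in $(\ga,\ga+\pi)$ afterwards, and could not tend to $-\nu\theta$. We conclude that
\begin{equation}\label{A}
A(h)<\ga.
\end{equation}

For small $h$, \eqref{count} and \eqref{A} force $N(h)=0$. Hence all the zeros $-a_j+\ii b_j$ of $\phi$ in the open upper half-plane have $\chi>\theta$, and so $a_j>0$. Besides, $\Re q$ decreases along each $\Gamma_h$, because $\arg(dq/dz)=\theta+(\al-1)\zeta$ lies between $\theta$ and $\pi-\pi\rho$. Every zero with $a_j<\la$ is therefore counted in $N(h)$.

We now move the zeros vertically onto the cut, by setting
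$$\tilde\phi(q)=\phi(q)\prod_j\frac{(q+a_j)^2}{(q+a_j)^2+b_j^2}\cdot$$
The function $-\arg\tilde\phi$ is harmonic and bounded in the upper half-plane, and vanishes on the positive axis. Its boundary value at $-\la$ is, almost everywhere,
\begin{equation}\label{Theta}
\Theta(\la)=\vartheta(h)-2\pi\,\#\{j,\ a_j<\la\}\ \ge\ -A(h),
\end{equation}
where the inequality comes from \eqref{count}. Poisson's formula gives $-\tilde\phi'(q)/\tilde\phi(q)=\pi^{-1}\int_0^\infty\Theta(\la)(q+\la)^{-2}d\la$. Thus $-\phi'/\phi$ is the Laplace transform of
\begin{equation}\label{k}
k(t)=\frac{t^2}\pi\int_0^\infty e^{-\la t}\Big(\int_0^\la\Theta(u)\,du\Big)d\la+2\sum_je^{-a_jt}(1-\cos b_jt),
\end{equation}
and Theorem \ref{T3}(a) is reduced to the

\begin{PROP}\label{P2}
One has $\int_0^\la\Theta(u)\,du\ge0$ for every $\la>0$.
\end{PROP}

To prove it we need to locate the two terms of \eqref{dec} on the cut. From \eqref{Rtau}, \eqref{RT} and the first identity in \eqref{V} we find $C=|C|e^{-\ii\omega}$, with
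$$\omega=\theta(1-\rho)/2\ \text{ for }T,\qquad\omega=\theta/\al\ \text{ for }\tau.$$
Set $h_0=\pi-\ga-\omega$. This number is positive: it equals $\pi\rho$ for $\tau$, and $(1-\rho)(\pi-\theta/2)$ for $T$ with $\al<1$. For $T$ with $\al>1$, one has
\begin{equation}\label{h0}
h_0=\frac\pi2(1-\be)(1+\rho)\ge\frac\pi2(1-\be)\Big(1+\frac{2\be}3\Big)\ge\frac\pi3\cdot
\end{equation}

\begin{LEM}\label{L4}
The function $h\mapsto\Im I[h]$ is positive and log-convex on $[0,\infty)$, and $\arg I[h]\in[\ga,\pi)$ for $h\ge h_0$.
\end{LEM}

\begin{proof}
We have
$$I[h]=\int_0^\infty e^{-|z|y}\,n(y)\,dy,\qquad n(y)=-\frac{\al y^{\al-1}R(y^\al e^{-\ii\pi})}{1-y^\al e^{-\ii\pi\be}},$$
with $|z|=h/\sin\pi\rho$. For $\tau$, the argument of $n$ is constant and equal to $\ga$, which gives the result. For $T$, letting $\arg s\to-\pi$ in the second expression of \eqref{RT} shows that
$$\arg n(y)=\pi-\pi m_{1-\rho}((1/y,\infty))=\arg(ye^{\ii\pi\rho}-1)\in(\pi\rho,\pi).$$
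This proves the first assertion, and also the second one if $\al<1$.

If $\al>1$, write $n(y)=(ye^{\ii\pi\rho}-1)\,p(y)$, where
$$p(y)=\frac{c\,y^{\al-1}\,|V_\rho(y^\al e^{\ii\pi(\al-1)})|}{|1-y^\al e^{\ii\pi\be}|\,|1-ye^{\ii\pi\rho}|}\cdot$$
Since $\al-1<1/2$, the factor $|V_\rho|$ decreases, and so does $y^{\al-1}/|1-ye^{\ii\pi\rho}|$ on $[1,\infty)$. Hence $p$ decreases on $[1,\infty)$. The mean $\bar y$ of the probability proportional to $e^{-|z|y}p(y)\,dy$ is then at most $1+1/|z|$, so that $\bar y\le2$ for $h\ge h_0$ by \eqref{h0}. Now $I[h]$ is a positive multiple of $\bar ye^{\ii\pi\rho}-1$, and
$$\Im\big(e^{-\ii\pi\be}(\bar ye^{\ii\pi\rho}-1)\big)=\sin\pi\be-\bar y\sin\pi(\be-\rho)\ge\sin\pi\be-2\sin\frac{\pi\be}3\ge0$$
because $\be\le1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Set $h_n=h_0+2\pi n$ for $n\ge0$. If $h=h_n+u$ with $0<u<\pi$, then $Ce^{-z}$ has argument $\pi+\ga-u$ modulo $2\pi$. By \eqref{dec} and Lemma \ref{L4}, $\phi[h]$ has an argument in $(\ga,\max(\pi,\pi+\ga-u)]$. In view of \eqref{A}, $A(h)$ is smaller than this argument by at least $2\pi$, that is
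\begin{equation}\label{good}
-A(h_n+u)\ge\min(\pi,\pi-\ga+u),\qquad0<u<\pi.
\end{equation}

We next show that $A\le0$ on $(0,h_0)$. On $[0,\pi-\omega)$,
$$\Im\phi[h]=\Im I[h]-|C|\,e^{-h\cot\pi\rho}\sin(\omega+h)$$
is the difference of a log-convex and a log-concave function which agree at zero. Once positive, it hence remains positive on this interval. Suppose that $A(h)\in(0,\ga)$ for some $h<h_0$, and pick $h'\in(h_0,\pi-\omega)$. Then $\Im\phi>0$ on $[h,h']$, so that $\vartheta(h')-\vartheta(h)=A(h)-\Arg\phi[h']$ with $\Arg\phi[h']\in(0,\pi)$. By \eqref{count} and \eqref{good},
$$2\pi(N(h')-N(h))=A(h')-\Arg\phi[h']<0,$$
which is impossible.

So $-A$ is non-negative up to $h_0$, satisfies \eqref{good} on $(h_n,h_n+\pi)$, and exceeds $-\ga$ on $(h_n+\pi,h_{n+1})$. By \eqref{Theta}, and since $d\la$ is proportional to $h^{\al-1}dh$, it remains to check that
$$\int_0^\pi\min(\pi,\pi-\ga+u)\,(h_n+u)^{\al-1}du\ \ge\ \ga\int_0^\pi(h_n+\pi+u)^{\al-1}du.$$
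This is clear for $\al<1$, because $\ga<\pi/2$. For $\al>1$ both factors on the left are non-decreasing, and the first has mean at least $7\pi/8$. By Chebyshev's integral inequality it suffices that
$$\frac{\int_0^\pi(h_n+\pi+u)^{\al-1}du}{\int_0^\pi(h_n+u)^{\al-1}du}\le\frac{7\pi}{8\ga}\cdot$$
The ratio decreases in $h_n$, by log-concavity. For $\tau$ it is thus at most $2^\al-1<2$, and $\ga<\pi/3$. For $T$ it is at most $(7^\al-4^\al)/(4^\al-1)$ by \eqref{h0}, and $\ga<\pi/2$. The last fraction is at most $7/4$, since the convex function $4(7/4)^\al+7\cdot4^{-\al}$ is less than $11$ at $\al=1$ and at $\al=3/2$.
\end{proof}

\subsection{The nearly spectrally negative case}

We prove Theorem \ref{T3}(b). The ascending ladder height process is a $\be$-stable subordinator (Section VIII.1 in \cite{B}), so that the generalized arcsine law gives
$$\varpi(y)=\frac{\sin\pi\be}\pi\int_1^\infty\frac{du}{u^\be(1+u)}\le\frac{1-\be}\be,\qquad y>0.$$
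The assertion on $T$ follows from Theorem \ref{T1}(a).

Suppose that $\tau$ is ID along a sequence of parameters with $\theta\downarrow0$ and $\al\to\al_*\in[1,2]$. The measure
$$m(ds)=\frac{\sin\theta}\pi\,\frac{s^{1/\al}}{|s-e^{\ii\theta}|^2}\,ds$$
gives a mass tending to $1$ to each interval $[1-\eta,1+\eta]$ with $0<\eta<1$. Off this interval, its density is comparable to $\theta s^{1/\al}(1+s)^{-2}$. With $H=\log(1/\theta)$, we deduce that for every $q>0$
$$-\frac1H\log\int_0^\infty e^{-H(qs)^{1/\al}}m(ds)\longrightarrow\min(q^{1/\al_*},1).$$
Up to an additive constant the left-hand side equals $-H^{-1}\log\phi(H^\al q)$, and so has a completely monotone derivative. Its limit must then be analytic on $(0,\infty)$, which it is not. \qed

\subsection{The symmetric case}

We prove the two assertions of Theorem \ref{T3}(c).

\begin{proof}[The range $1.9\le\al<2$]
Here $\theta\le\pi/20$. We follow $\phi$ along the imaginary axis, where $q=\ii r^\al$ and $z=re^{\ii\zeta}$ with $\zeta=\pi(\al-1)/(2\al)\in[9\pi/38,\pi/4)$. Note that $\cos\zeta<3/4$ and $\sin\zeta>2/3$. By \eqref{Rtau} and \eqref{dec},
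$$\phi=I\,(1+G),\qquad I=c\,q^{-\nu}w,\qquad G=\frac{\pi\,qz\,e^{-z}}{\al\sin\theta\;w},$$
where
$$w=r^{1+\al}\int_0^\infty\frac{e^{-ru}u^\al}{D(u^\al)}\,du\qquad\text{and}\qquad D(s)=1-s^2+2\ii s\cos\theta.$$
The argument of $1/D$ decreases from $0$ to $-\pi$, so that $\arg w\in(-\pi,0)$. Moreover $\arg w$ increases with $r$, because by symmetrization $\Im(w'\bar w)$ is an integral of
$$(u-v)\sin\big(\arg D(u^\al)-\arg D(v^\al)\big)\ge0$$
against a positive measure. Consequently
$$\arg G=\pi/2+\zeta-r\sin\zeta-\arg w$$
is strictly decreasing in $r$, and it is positive for small $r$.

From $|D(s)|^2=1+2s^2\cos2\theta+s^4$ we get $|D(s)|\ge\max(1,s^2)$ and $|1/D(s)-1|\le2s$. Therefore
$$|w|\le2\min(1,r^{1+\al})\qquad\text{and}\qquad|w-\Gamma(1+\al)|\le2\,\Gamma(1+2\al)\,r^{-\al}\le48\,r^{-\al}.$$
The first bound gives $|G|\ge5\max(1,r^{2.9})\,e^{-3r/4}>1$ for $0<r\le10$. At $r=10$, the second one and $\Gamma(1+\al)>1.8$ give $|\arg w|<\pi/6$, whence
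$$\arg G<\frac{3\pi}4-\frac{20}3+\frac\pi6<-\pi.$$
There is thus an $r_1<10$ at which $\arg G=-\pi$.

Take the continuous argument of $\phi$ which vanishes at $r=0$, and set $\arg I=-\nu\pi/2+\arg w$. The difference $\Delta=\arg\phi-\arg I$ is a continuous argument of $1+G$. Since $\arg I+\arg G\to-\theta/\al$ as $r\to0$, and $|G|>1$ on $(0,10]$, we have $\Delta=\arg G+\Arg(1+1/G)$ on this interval. In particular $\Delta(r_1)=-\pi$.

If $\tau$ were ID, $\phi$ would not vanish on the closed right half-plane, and \eqref{asy} would imply $\Delta(r)\to0$ as $r\to\infty$. But $\arg G$ is strictly decreasing, so that $1+G$ can cross the negative axis only clockwise. Hence $\Delta<-\pi$ on $(r_1,\infty)$, a contradiction.
\end{proof}

\begin{proof}[The range $\al$ close to $1$]
For $\al\ge1$ and $(\al,\be)$ near $(1,1/2)$, set
$$g(q)=\int_0^\infty e^{-q^{1/\al}y}f(y)\,dy,\qquad f(y)=\frac{y^\al}{1+2y^\al\cos\pi\be+y^{2\al}},$$
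and $L(q)=-qg'(q)/g(q)$. When $\al>1$, $g$ is a multiple of the Laplace transform of $\tau$. Integrating along $\arg y=\mp\pi/3$ extends $g$ to $|\arg q|\le2\pi/3$, continuously in the parameters. On these rays $f(y)=y^\al(1+O(|y|))$ at zero and $f(y)=y^{-\al}(1+O(1/|y|))$ at infinity, uniformly in the parameters. The first estimate shows that $g\ne0$ near infinity and that $L(q)\to1+1/\al$ there, uniformly. The second one shows that, as $q\to0$ and $\al\to1$ jointly,
\begin{equation}\label{small}
-qg'(q)\sim|q|^{1-1/\al},\qquad g(q)\sim\ell(|q|):=\int_{|q|}^1u^{-1/\al}du\longrightarrow\infty.
\end{equation}
At $(\al,\be)=(1,1/2)$ one has $g(q)=\int_0^\infty ve^{-v}(q^2+v^2)^{-1}dv$ for $\Re q>0$. This function does not vanish there, nor on the imaginary axis, where its imaginary part is $\mp\pi e^{-|q|}/2$. So there are a closed sector $\Sigma$ of half-angle larger than $\pi/2$ and a neighbourhood of $(1,1/2)$ on which $L$ is analytic and uniformly bounded. By Laplace inversion, $-g'/g$ is the transform of
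$$k(t)=\frac1{2\pi\ii}\int_{\mathcal C}e^q\,L(q/t)\,\frac{dq}q,$$
where $\mathcal C$ is the boundary of $\Sigma\cap\{|q|\ge1\}$, oriented upwards. The function $k$ is jointly continuous in $(t,\al,\be)$.

It is strictly positive at $(1,1/2)$. Indeed, approach this point with $\al>1$ and $\be<1/2$. Then $h_0\to\pi/2$, so that eventually $\Theta\ge\pi/2$ on $[2,4]$ by \eqref{Theta} and \eqref{good}. Formula \eqref{k} and Proposition \ref{P2} give $k(t)\ge t^2e^{-4t}/2$.

Suppose now that $k_n(t_n)<0$ along parameters tending to $(1,1/2)$. By the above we may assume that $t_n\to0$ or $t_n\to\infty$. In the first case $k_n(t_n)\to2$. In the second case, we use \eqref{small} and the bound $|\ell(r)-\ell(r')|\le|\log(r/r')|$ on $(0,1]$. They show that $L_n(q/t_n)/L_n(1/t_n)\to1$ for every $q\in\mathcal C$, and that this ratio is $O(|q|)$ as long as $|q|/t_n$ is below a small fixed constant. The same bound holds on the rest of $\mathcal C$, because $L_n$ is bounded and $L_n(1/t_n)\ge c/t_n$. By dominated convergence, $k_n(t_n)\sim L_n(1/t_n)>0$. Both cases are contradictory. Hence $k\ge0$, and $\tau$ is ID, for all $(\al,\be)$ close to $(1,1/2)$ with $\al>1$. This applies in particular to $\be=\al/2$.
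\end{proof}

\subsection{Final remarks}

(a) The assumptions on $\varpi$ cannot be dropped from Theorem \ref{T1}. By Theorem \ref{T3}(a), all passage times of the symmetric Cauchy process are ID, and for this process $\varpi\equiv1/2$. Hence $\eps<1/2$. The Poisson process, whose passage times are Gamma variables, shows that the conclusion of Theorem \ref{T1}(b) cannot be strengthened to the absence of positive jumps.

\medskip

(b) Theorem \ref{T3} does not give the whole phase diagram. The constants $\eps$ and $\delta$ come from compactness arguments and are not explicit. Apart from the cases treated in Section 2.6, our results leave undecided the parameters with $\max(\rho,\al\rho)>1/2$ and $\al\rho\le1-\delta$. In particular, we do not know whether there is a single critical value of $\al$ in $(1,2)$ in the symmetric case.

\medskip

(c) The result of \cite{WY} extends to asymmetric processes: $\tau$ is not self-decomposable when $1/2<\al\rho<1$. Indeed, \eqref{rep} and \eqref{Rtau} give
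$$q^\nu\phi(q)=c\,\big(1-K\cos(\pi\be)\,q^{-1}+o(q^{-1})\big),\qquad q\to\infty,$$
so that $q^\nu\phi(q)$ approaches its limit from above. For a self-decomposable law $-q\phi'/\phi$ is non-decreasing. Then $\log(q^\nu\phi(q))$ would be a concave function of $\log q$ with a finite limit at infinity, and hence non-decreasing. It would be interesting to know whether $\tau$ is self-decomposable for $\al\rho\le1/2$. In this range, that would contain both our result on $\tau$ and the unimodality theorem of \cite{LS1}.

\end{document}
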